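# Frankl's conjecture holds throughout the random bipartite graph process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Add the edges of $K_{m,n}$ one at a time in uniformly random order. We prove that, with probability tending to 1 as $m+n\to\infty$, every graph in this sequence satisfies the union-closed sets conjecture. No relation between $m$ and $n$ is assumed. In particular, the conjecture holds with high probability, with the exact constant $1/2$, for random bipartite graphs of arbitrary edge probability $p=p(m,n)$.

## 1. Introduction

Frankl's conjecture states that every finite union-closed family containing a nonempty set has an element lying in at least half of its members. Call a vertex of a graph *rare* if it lies in at most half of the maximal stable sets. A bipartite graph *satisfies Frankl's conjecture* if it has no edges or if each of its two classes contains a rare vertex. Bruhn, Charbit, Schaudt and Telle [3] showed that the conjecture is equivalent to the assertion that all bipartite graphs have this property.

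### Previous results

For arbitrary families, Gilmer [6] proved the conjecture with a small positive constant in place of $1/2$. Refinements of his method give about $0.383$; see Costa and Sadhu [5] and the references there.

Let $\mathcal B(m,n;p)$ be the random bipartite graph with classes of sizes $m,n$ and edge probability $p$. Bruhn and Schaudt [4] proved the following for fixed $p\in(0,1)$ and fixed $\delta>0$. With high probability as $m+n\to\infty$, each class contains a vertex lying in at most a fraction $1/2+\delta$ of the maximal stable sets.

Balister and Bollobás [1] strengthened this. As their abstract states, the conjecture itself holds with high probability for a random union-closed family. Removing $\delta$ at a fixed density is therefore not claimed as new here. We use no result from [1] or [4].

### New results

Let $|X|=n$ and $|Y|=m$. The *random bipartite graph process* adds the $mn$ edges between $X$ and $Y$ in uniformly random order.

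**Theorem 1.** *There are absolute constants $c,C>0$ such that, for all $m,n\ge1$, with probability at least*
$$1-C(n+\log m)^{-c},$$
*every graph of the process that has an edge has a rare vertex in $X$. Consequently, with probability at least*
$$1-2C\bigl(\min\{m,n\}+\log\max\{m,n\}\bigr)^{-c},\tag{1}$$
*every graph of the process satisfies Frankl's conjecture.*

Stopping the process after a fixed number of steps, or after an independent binomial number, gives the following.

**Corollary 2.** *For every $p\in[0,1]$, the graph $\mathcal B(m,n;p)$ satisfies Frankl's conjecture with probability at least (1). So does a uniformly random bipartite graph on $X,Y$ with any prescribed number of edges.*

To my knowledge, both the result for unrestricted $p=p(m,n)$ and the simultaneous result for the whole process are new.

The polynomial form of the error term for $m=n$ cannot be improved without settling the conjecture. Indeed, suppose there is a counterexample with $k$ edges. For large $n$, the first $k$ edges of the process form a copy of it with probability at least $n^{-2k}$, and isolated vertices make no difference. So a superpolynomially small error bound would imply Frankl's conjecture in full.

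The delicate case of the proof is when $p\to0$ and maximal stable sets contain almost exactly half of $X$ on average. We do not estimate this average. Instead we give a local criterion that forces a rare vertex (Lemma 4). We verify it by a switching argument that needs no concentration estimate for the number of maximal stable sets (Lemma 6).

We use two published results.

* **Large families** (Balla, Bollobás and Eccles [2]). A union-closed family of at least $\frac23 2^n$ subsets of an $n$-set has an element lying in at least half of its members.
* **Edge isoperimetry** (see Hart [7]). A set of $Z\ge1$ vertices of the $n$-dimensional cube sends at least $Z\log_2(2^n/Z)$ edges to its complement.

Logarithms are natural unless indicated otherwise. All implied constants are absolute, and "large" means larger than an absolute constant.

## 2. Deterministic criteria

Let $G$ be a bipartite graph on $X,Y$. For a subset $A$ of one class, let $A^\perp$ be the set of vertices of the other class with no neighbour in $A$.

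Let $\mathcal F$ be the family of all unions of neighbourhoods $N(y)$, $y\in Y$, including the empty union. Call $A\subseteq X$ *closed* if $X\setminus A\in\mathcal F$, or equivalently if $A=A^{\perp\perp}$. Thus $A$ is closed exactly when every $x\in X\setminus A$ has a neighbour in $A^\perp$. Intersections of closed sets are closed, and if $A$ is closed then so is $A\setminus N(y)$.

The maximal stable sets of $G$ are precisely the sets $A\cup A^\perp$ with $A$ closed. Hence $x\in X$ is rare if and only if it lies in at least half of the members of $\mathcal F$.

Write $\mathcal C$ for the family of closed sets, and put
$$Z=|\mathcal C|=|\mathcal F|,\qquad \Phi=\sum_{A\in\mathcal C}(n-2|A|).$$
Call $G$ *good* if it has no edges or has a rare vertex in $X$.

**Lemma 3.** *Each of the following implies that $G$ is good.*

* (a) $\Phi\ge0$.
* (b) *Some $y\in Y$ has degree one.*
* (c) *There is a non-isolated $y_0\in Y$ such that every $y\ne y_0$ sharing a neighbour with $y_0$ has a neighbour of degree one.*
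* (d) *Every $y\in Y$ has degree at least $n/2$.*
* (e) $Z\ge\frac23 2^n$.

*Proof.* Part (a) follows by averaging over $X$, and (e) is the theorem of [2]. Part (b) is the well-known singleton observation (see [9]): if $N(y)=\{x\}$, then $S\mapsto S\cup\{x\}$ injects the members of $\mathcal F$ avoiding $x$ into those containing $x$.

For (c), choose a degree-one neighbour $x_y$ of each $y\ne y_0$ that shares a neighbour with $y_0$. Then $x_y\notin N(y_0)$, and a member $S\in\mathcal F$ contains $N(y)$ if and only if it contains $x_y$. If $N(y_0)\not\subseteq S$, then $S\cap N(y_0)$ is the union of the sets $N(y)\cap N(y_0)$ with $x_y\in S$. Such an $S$ is therefore determined by $S\setminus N(y_0)$. So $S\mapsto S\cup N(y_0)$ injects the members not containing $N(y_0)$ into those containing it, and every neighbour of $y_0$ is rare.

For (d), put $U=N(Y)$. The members $\emptyset$ and $U$ have average size $|U|/2$, and all other members have size at least $|U|/2$. Now average over $U$. ∎

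Let $A\in\mathcal C$ and $x\in A$. Call the pair $(A,x)$ *deficient* if both of the following hold:

* no $y\in Y$ has $N(y)\cap A=\{x\}$;
* there is at most one $z\in A\setminus\{x\}$ for which some $y\in Y$ has $N(y)\cap A=\{x,z\}$.

The next proof compares the upward and downward edge boundaries of $\mathcal C$. This viewpoint, and the fact that a non-member of a union-closed family covers at most one member, appear in Karpas [8].

**Lemma 4.** *If there are at most $Z/8$ deficient pairs, then $G$ is good.*

*Proof.* By Lemma 3(e) we may assume $Z<\frac232^n$. Define
$$u=\#\{(A,x):A\in\mathcal C,\ x\in A,\ A\setminus\{x\}\notin\mathcal C\},$$
$$v=\#\{(A,z):A\in\mathcal C,\ z\in X\setminus A,\ A\cup\{z\}\notin\mathcal C\}.$$
Counting the cube edges inside $\mathcal C$ from their upper and lower ends gives
$$\sum_{A\in\mathcal C}|A|-u=\sum_{A\in\mathcal C}(n-|A|)-v.$$
So $\Phi=v-u$. Edge isoperimetry gives $u+v\ge Z\log_2(3/2)>Z/2$.

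Let $(A,x)$ be a non-deficient pair counted by $u$, and put $T=A\setminus\{x\}$. Since $T$ is not closed, no $y$ has $N(y)\cap A=\{x\}$. Hence there are two vertices $z\in T$ for which some $y$ has $N(y)\cap A=\{x,z\}$. For each of them $T\setminus\{z\}$ is closed, so $(T\setminus\{z\},z)$ is counted by $v$.

Each of these pairs determines $T$. In turn $T$ determines $(A,x)$: if two different one-element extensions of $T$ were closed, their intersection $T$ would be closed. Therefore $v\ge2(u-Z/8)$, and
$$3\Phi=(u+v)+2(v-2u)\ge Z/2-Z/2=0.$$
Apply Lemma 3(a). ∎

We shall also use the following identity, which is immediate by induction on $k$:
$$\sum_{\ell=0}^k(n-2\ell)\binom n\ell=(n-k)\binom nk=n\binom{n-1}k\qquad(0\le k\le n-1).\tag{2}$$

## 3. Three probabilistic lemmas

In the first two lemmas, $G$ is distributed as $\mathcal B(m,n;p)$, where $0<p<1$ and $q=1-p$.

**Lemma 5.** *For $1\le j\le n$,*
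$$\mathbb E\sum_{A\in\mathcal C}\binom{|A|}{j}\le(1-q^j)^{-m}\binom nj.$$

*Proof.* Fix $J\subseteq A\subseteq X$ with $|J|=j$. Condition on $A^\perp$ and on all edges between $X\setminus A$ and $Y$. This determines whether $A$ is closed. Under this conditioning, each $y\notin A^\perp$ independently has a neighbour in $J$ with probability $(1-q^j)/(1-q^{|A|})\ge1-q^j$. Thus
$$\mathbb P(A\in\mathcal C,\ J^\perp=A^\perp)\ge(1-q^j)^m\,\mathbb P(A\in\mathcal C).$$
For each $J$, at most one closed set $A$ has $A^\perp=J^\perp$. Summing over all pairs $J\subseteq A$ proves the lemma. ∎

**Lemma 6 (switching).** *Let $m\ge n$, let $\tau>0$, and fix $\mathcal A\subseteq2^X$. For each $A\in\mathcal A$, fix a family $\mathcal T_A\subseteq2^X$ with $\mathbb P(N(y)\in\mathcal T_A)\ge\tau$. Then*
$$\mathbb E\left[\frac{\#\{A\in\mathcal A\cap\mathcal C:\ N(y)\notin\mathcal T_A\text{ for all }y\in Y\}}{Z}\right]\le(1+\tau/2)^{-(m-n)}.$$

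*Proof.* Let $r_A(G)$ be the number of $y$ with $N(y)\in\mathcal T_A$, and put
$$W_r=\mathbb E\bigl[Z^{-1}\,\#\{A\in\mathcal A\cap\mathcal C:r_A(G)=r\}\bigr].$$
Then $\sum_rW_r\le1$, and we must bound $W_0$.

Obtain $G^y$ from $G$ by replacing $N(y)$ with an independent copy $\widetilde N(y)$. Every member of $\mathcal F(G^y)$ is of the form $S$ or $S\cup\widetilde N(y)$ with $S\in\mathcal F(G-y)\subseteq\mathcal F(G)$. Hence $Z(G^y)\le2Z(G)$.

Let $0\le r<m-n$. Since $G^y$ has the same distribution as $G$,
$$
\begin{aligned}
(r+1)W_{r+1}
&=\sum_{y\in Y}\sum_{A\in\mathcal A}\mathbb E\,\frac{\mathbf 1\{A\in\mathcal C(G^y),\ r_A(G^y)=r+1,\ \widetilde N(y)\in\mathcal T_A\}}{Z(G^y)}\\
&\ge\frac\tau2\sum_{y\in Y}\sum_{A\in\mathcal A}\mathbb E\,\frac{\mathbf 1\{A\in\mathcal C(G-y),\ r_A(G)=r,\ N(y)\notin\mathcal T_A\}}{Z(G)}.
\end{aligned}
$$
The inequality holds because the event in the second line, together with the independent event $\widetilde N(y)\in\mathcal T_A$, implies the event in the first.

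If $A$ is closed in $G$, then $X\setminus A$ is a union of at most $n$ neighbourhoods. So $A$ is closed in $G-y$ for all but at most $n$ vertices $y$. It follows that
$$(r+1)W_{r+1}\ge\frac\tau2(m-n-r)W_r.$$
By induction, $W_r\ge\binom{m-n}r(\tau/2)^rW_0$ for $0\le r\le m-n$. Summing over $r$ gives $1\ge(1+\tau/2)^{m-n}W_0$. ∎

From now on we run the process in continuous time. Each edge appears at an independent exponential time of mean 1, and $G_t$ is the graph at time $t$. Thus $G_t$ is distributed as $\mathcal B(m,n;p(t))$, where $p(t)=1-e^{-t}$.

**Lemma 7 (persistence).** *Let $0\le a\le b$.*

* (a) *If $b-a\le1/(mn)$, then for every set $\mathcal P$ of graphs,*
$$\mathbb P(G_t\in\mathcal P\text{ for some }t\in[a,b])\le e\,\mathbb P(G_b\in\mathcal P).$$
* (b) *If $b-a\le n^{-2}$, then for every $A\subseteq X$,*
$$\mathbb P(A\in\mathcal C(G_t)\text{ for some }t\in[a,b])\le e\,\mathbb P(A\in\mathcal C(G_b)).$$

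*Proof.* Stop at the first time in $[a,b]$ at which the property holds, and use the strong Markov property. In (a), with conditional probability at least $1/e$, no further edge appears by time $b$.

In (b), at the stopping time choose a neighbour $y_x\in A^\perp$ for each $x\in X\setminus A$. There are at most $n^2$ pairs between $A$ and the chosen vertices. With conditional probability at least $1/e$, none becomes an edge by time $b$, and then $A$ is still closed. ∎

Finally, for every $\sigma>0$,
$$\mathbb P(G_t\text{ is good for all }t\le\sigma)\ge1-n\sigma.\tag{3}$$
Indeed, with at least this probability the endpoint in $Y$ of the first edge receives no other edge during the following $\sigma$ units of time, and Lemma 3(b) applies.

## 4. The case $\log m\ge n^3$

**Proposition 8.** *If $m$ is large and $\log m\ge n^3$, then $G_t$ is good for all $t$ with probability $1-O(1/\log m)$.*

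*Proof.* Put $\rho=m^{1/(4n)}$ and $T_k=(\log m)/(k+\frac12)$ for $0\le k\le n-1$. Note that $m^{1/(2k+1)}\ge\rho^2$. Consider three events.

1. The graph $G_t$ is good for all $t\le1/\rho$. By (3), this fails with probability at most $n/\rho$.

2. For each $k\le n-1$, every $k$-subset $A$ of $X$ is closed throughout $[1/\rho,T_k]$. It suffices that for each $x\notin A$, some $y$ is adjacent to $x$ at time $1/\rho$ and has no neighbour in $A$ at time $T_k$. For given $A$ and $x$, this fails with probability at most
$$\exp\bigl(-m\,p(1/\rho)\,e^{-kT_k}\bigr)=\exp\bigl(-p(1/\rho)\,m^{1/(2k+1)}\bigr)\le e^{-\rho/2}.$$

3. For each $k\le n-1$, no $y$ has $k+1$ or more non-neighbours in $X$ at time $T_k$. For given $k$, this fails with probability at most
$$m\binom n{k+1}e^{-(k+1)T_k}\le\binom n{k+1}\rho^{-2}.$$

The total failure probability is at most $n/\rho+n2^ne^{-\rho/2}+2^n\rho^{-2}$. This is $O(1/\log m)$, since $n\le(\log m)^{1/3}$ and $\log\rho\ge\frac14(\log m)^{2/3}$.

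Suppose all three events hold. For $1/\rho\le t\le T_{n-1}$, every subset of $X$ is closed. For $t\ge T_0$, the graph is complete bipartite. In both cases $G_t$ is good.

Any remaining time lies in $[T_{k+1},T_k]$ for some $0\le k\le n-2$. Then all sets of size at most $k$ are closed. A closed set $A\ne X$ has $A^\perp\ne\emptyset$, so $|A|\le k+1$ by the third event. The sets of size $k+1$ all contribute the same amount to $\Phi$, and $X$ contributes $-n$. By (2),
$$\Phi\ge\min\left\{n\binom{n-1}k,\ n\binom{n-1}{k+1}\right\}-n\ge0.$$
So $G_t$ is good. ∎

## 5. The case $\log m<n^3$: the easier ranges

In Sections 5 and 6, $n$ is large and $\log m<n^3$. Put
$$t_0=\frac{\log n}{10n},\qquad t_1=\max\left\{4,\frac{4\log m}n\right\}\le4n^2,\qquad\varepsilon=\frac{e^{-64}}{10}.$$

**Proposition 9.** *With probability $1-O(n^{-1/10})$, the graph $G_t$ is good for all $t\le t_0$ and all $t\ge t_1$.*

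*Proof.* Suppose first that $m\le n^{1/3}$. The probability that some $x\in X$ has degree at least two at time $t_0$ is at most $nm^2t_0^2\le n^{-1/3}\log^2n$. If there is no such $x$, Lemma 3(c) applies from the first edge until time $t_0$.

Now suppose $m>n^{1/3}$, and put $\sigma=n^{-11/10}$. Inequality (3) handles $[0,\sigma]$. Each $y$ independently has degree one throughout $[\sigma,t_0]$ with probability
$$n\,p(\sigma)\,e^{-(n-1)t_0}\ge\tfrac12n^{-1/5}.$$
So with probability at least $1-\exp(-n^{2/15}/2)$ some $y$ does, and Lemma 3(b) applies.

Finally, for any $m$, the probability that some $y$ has degree less than $n/2$ at time $t_1$ is at most
$$m2^ne^{-t_1n/2}\le2^ne^{-t_1n/4}\le(2/e)^n.$$
If there is no such $y$, Lemma 3(d) applies at all times $t\ge t_1$. ∎

We shall use the inequality $p(s)\ge s/5$, valid for $0\le s\le4$.

**Proposition 10.** *There is an absolute constant $c_1>0$ with the following property. If $t_0\le s\le4$ and $ms\le e^{\varepsilon ns}$, then $G_t$ is good for all $t\in[s,2s]$ with probability $1-O(e^{-c_1ns})$.*

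*Proof.* Put $K=6000$.

**Case 1: $ms\le K$.** Fix $y_0\in Y$. It is isolated at time $s$ with probability $e^{-ns}$.

Call $x\in X$ *private to $y$* if it is adjacent to $y$ at time $s$ and to no other vertex at time $2s$. This has probability at least $(s/5)e^{-2K}$.

Consider the event that, for some $y\ne y_0$ and some $x$, the vertex $x$ is adjacent to both $y$ and $y_0$ at time $2s$, while no vertex of $X\setminus\{x\}$ is private to $y$. Its probability is at most
$$mn(2s)^2\exp\bigl(-(n-1)se^{-2K}/5\bigr)\le4Kns\,\exp\bigl(-nse^{-2K}/10\bigr).$$
If this event fails and $y_0$ is not isolated at time $s$, then Lemma 3(c) applies throughout $[s,2s]$.

**Case 2: $K<ms\le e^{\varepsilon ns}$.** Put $r=\lceil12/s\rceil$. Then $r\ge3$, $12\le rs\le16$ and $m\ge375r$. Also $em/r\le ms\le e^{ns/6}$.

We first bound the number of large closed sets. The probability that some $r$-set $B\subseteq Y$ has $|B^\perp|\ge n/3$ at time $s$ is at most
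$$(em/r)^r\,2^n\,e^{-srn/3}\le2^ne^{-srn/6}\le e^{-n}\le e^{-ns/4}.$$
Suppose there is no such $B$. Then at every time $t\ge s$, each closed set $A$ with $|A|\ge n/3$ has $|A^\perp|<r$. Since $A^\perp$ determines $A$, the number of these closed sets is at most
$$\sum_{k<r}\binom mk\le(em/r)^r.\tag{4}$$

Next we bound $Z$ from below. For a $2r$-set $B\subseteq Y$, let $B^*$ consist of those $y\in Y\setminus B$ for which no $x$ is both adjacent to $y$ at time $s$ and without a neighbour in $B$ at time $2s$. Throughout $[s,2s]$ we have $B^{\perp\perp}\subseteq B\cup B^*$. Moreover,
$$\mathbb E|B^*|\le m\bigl(1-(s/5)e^{-4rs}\bigr)^n\le me^{-2\varepsilon ns}\le re^{-\varepsilon ns}.$$
Apply Markov's inequality twice. With probability at least $1-e^{-\varepsilon ns}$, at least half of all $2r$-sets $B$ satisfy $|B^*|\le2r$.

At any time in $[s,2s]$, each such $B$ gives a closed set $A=B^\perp$ with $B\subseteq A^\perp$ and $|A^\perp|\le4r$. A given $A$ therefore arises from at most $2^{4r}$ of these sets $B$. Hence
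$$Z\ge\frac12\binom m{2r}2^{-4r}\ge\frac12\left(\frac m{8r}\right)^{2r}=\frac12\left(\frac m{64er}\right)^r\left(\frac{em}r\right)^r\ge4\left(\frac{em}r\right)^r.$$
By (4), at most a quarter of the closed sets have size at least $n/3$. The average size of a closed set is thus at most $\frac14n+\frac34\cdot\frac n3=\frac n2$, and Lemma 3(a) applies. ∎

## 6. The main range

Put $\gamma=\varepsilon/4$ and
$$R=\{t\in[t_0,4n^2]:\ m\,p(t)\ge e^{\gamma nt}\}.$$

**Proposition 11.** *Let $b\in R$ and $b-n^{-2}\le a\le b$. With probability $1-O(n^{-8})$, the graph $G_t$ is good for all $t\in[a,b]$.*

*Proof.* Write
$$p=p(b),\qquad q=e^{-b},\qquad d=np,\qquad\lambda_k=mpq^k.$$
Then $b\ge p$ and $(\log n)/11\le d\le n$. For $t\in[a,b]$ we have $p(t)\ge p-n^{-2}\ge p/2$ and $e^{-t}\ge q$.

**Step 1: almost all small sets are closed.** Since $b\in R$, we have $\lambda_k\ge e^{b(\gamma n-k)}$. For $k=\lceil\gamma n/2\rceil$ this is at least $e^{\gamma d/3}\ge d^2$. Let $i$ be the largest integer with $\lambda_i\ge d^2$. Then $i\ge\gamma n/2$.

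A set $A\subseteq X$ is closed throughout $[a,b]$ if, for each $x\notin A$, some $y$ is adjacent to $x$ at time $a$ and has no neighbour in $A$ at time $b$. So if $|A|=k\le i$, then
$$\mathbb P(A\text{ fails to be closed at some time in }[a,b])\le n(1-pq^k/2)^m\le ne^{-d^2/2}.\tag{5}$$
The right-hand side is $O(n^{-8})$.

Suppose $i\ge n/2+\sqrt n$. By Chebyshev's inequality, at least $\frac342^n$ subsets of $X$ have size at most $i$. By (5) and Markov's inequality, with probability $1-O(n^{-8})$ at least $\frac232^n$ of them are closed throughout $[a,b]$. Lemma 3(e) then finishes the proof.

We may therefore assume
$$\gamma n/2\le i<n/2+\sqrt n.$$
By (5) and Markov's inequality again, with probability $1-O(n^{-8})$,
$$Z(G_t)\ge\frac12\binom ni\quad\text{for all }t\in[a,b].\tag{6}$$

**Step 2: few large sets are closed.** Let $j$ be the least integer with $\lambda_j\le\log d$. Since $\lambda_{i+1}<d^2$ and $q\le e^{-p}$,
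$$0<j-i\le2+\frac{2\log d}p\le\frac{4\log d}p.$$
Put $L=24+8\log(2/\gamma)$ and $h=\lceil L/p\rceil\le2L/p$. Then
$$w:=j+h-i=O\!\left(\frac{\log d}p\right)=O\!\left(\frac{n\log d}{d}\right).$$
In particular $j+h\le n$.

We need three estimates. First, $q^j\le e^{-\gamma d/2}\le\frac12$, so
$$(1-q^j)^{-m}\le e^{2mq^j}\le d^{2/p}.$$
Second,
$$\binom nj\le\left(\frac2\gamma\right)^{j-i}\binom ni\le d^{4\log(2/\gamma)/p}\binom ni.$$
Third,
$$\binom{j+h}j\ge\left(\frac jh\right)^h\ge\left(\frac{\gamma d}{4L}\right)^h\ge d^{h/2}\ge d^{L/(2p)}.$$
By Lemma 5, the expected number of closed sets of size at least $j+h$ at time $b$ is therefore at most
$$d^{-10/p}\binom ni\le n^{-10}\binom ni.$$
Here we used $d^{1/p}=d^{n/d}\ge n$, which holds because $(\log x)/x$ is decreasing for $x\ge e$.

Let $V$ be the number of sets of size at least $j+h$ that are closed at some time in $[a,b]$. By Lemma 7(b) and Markov's inequality, with probability $1-O(n^{-8})$,
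$$V\le n^{-2}\binom ni.\tag{7}$$

**Step 3: the case $p>1/2$.** Here $d>n/2$ and $w=O(\log n)$. By (5), with probability at least $1-n2^ne^{-n^2/8}$, every set of size at most $i$ is closed throughout $[a,b]$. If this and (7) hold, then (2) gives, throughout $[a,b]$,
$$\Phi\ge(n-i)\binom ni-\sum_{i<k<i+w}\max\{2k-n,0\}\binom nk-\frac1n\binom ni.$$
The sum vanishes unless $i>n/2-w$. If $i>n/2-w$, then $|i-n/2|\le\sqrt n$, so $\binom nk=O\bigl(\binom ni\bigr)$ for every $k$, and the sum is $O(\sqrt n\log n)\binom ni$. Since $n-i\ge n/3$, we get $\Phi>0$ in either case, and Lemma 3(a) applies.

**Step 4: the case $p\le1/2$.** Here $b\le2p$. We first record two bounds on $m$:
$$m\ge\frac{ne^{\gamma d}}d\ge2n,\qquad m=\frac{\lambda_{i+1}e^{b(i+1)}}p\le nd\,e^{2d}=e^{O(d)}.\tag{8}$$
The last step uses $n\le e^{11d}$. Also, for every $k<j+h$,
$$\lambda_k\ge\lambda_{j-1}q^h\ge e^{-4L}\log d.\tag{9}$$

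For a graph $G$, let $D(G)$ be the number of deficient pairs $(A,x)$ with $|A|<j+h$.

Fix $t\in[a,b]$ and $x\in X$. Let $\mathcal A$ be the family of all $A\subseteq X$ with $x\in A$ and $|A|<j+h$. For each $A\in\mathcal A$, fix a partition of $A\setminus\{x\}$ into parts $H_1(A),H_2(A)$ whose sizes differ by at most one. For $\nu\in\{1,2\}$, put
$$\mathcal T_A^\nu=\bigl\{S\subseteq X:\ S\cap A=\{x\},\text{ or }S\cap A=\{x,z\}\text{ for some }z\in H_\nu(A)\bigr\}.$$
If $(A,x)$ is deficient, then for at least one $\nu$ no neighbourhood $N(y)$ belongs to $\mathcal T_A^\nu$.

Writing $k=|A|$, in $G_t$ we have
$$m\,\mathbb P\bigl(N(y)\in\mathcal T_A^\nu\bigr)\ge\frac{\lambda_k}2+\left\lfloor\frac{k-1}2\right\rfloor\frac{p\lambda_k}4\ge\beta d\log d,\qquad\text{where }\beta=\frac{\gamma e^{-4L}}{20}.$$
To check the last inequality, note that for $k\le i$ the first term is at least $d^2/2$. For $k>i$, apply (9) and $\lfloor(k-1)/2\rfloor\ge\gamma n/5$ to the second term.

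Apply Lemma 6 with $\tau=\beta d(\log d)/m$. We have $\tau\le1$, as $\tau$ is a lower bound for a probability. Since $m\ge2n$, the bound in that lemma is at most $e^{-m\tau/6}$. Summing over $x$ and $\nu$ gives
$$\mathbb E\,\frac{D(G_t)}{Z(G_t)}\le2n\,e^{-\beta d(\log d)/6}\qquad\text{for each }t\in[a,b].$$

Divide $[a,b]$ into $m$ equal intervals, each of length at most $1/(mn)$. Apply Markov's inequality at their right endpoints, followed by Lemma 7(a). The probability that $D(G_t)>Z(G_t)/16$ for some $t\in[a,b]$ is at most
$$32e\,mn\,e^{-\beta d(\log d)/6}.$$
By (8), this is at most $\exp\bigl(O(d)-\beta d(\log d)/6\bigr)$, which is $O(n^{-8})$ because $d\ge(\log n)/11$.

Outside this event, and when (6) and (7) hold, the total number of deficient pairs at any time in $[a,b]$ is at most
$$D+nV\le\frac Z{16}+\frac{2Z}n\le\frac Z8.$$
Lemma 4 completes the proof. ∎

## 7. Proof of Theorem 1

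By increasing $C$, we may assume that $n+\log m$ is large. If $\log m\ge n^3$, then $n+\log m\le2\log m$, and Proposition 8 gives the first assertion.

Otherwise $n+\log m\le2n^3$. So $n$ is large, and it suffices to bound the failure probability by a fixed negative power of $n$. Proposition 9 handles all times outside $[t_0,t_1]$.

Cover $[t_0,4]$ by the blocks $[s,2s]$ with $s=2^\ell t_0\le4$ and $\ell\ge0$. Call a block *light* if $ms\le e^{\varepsilon ns}$. By Proposition 10, the probability of a failure in some light block is
$$O\Bigl(\sum_{\ell\ge0}n^{-c_12^\ell/10}\Bigr)=O(n^{-c_1/10}).$$

We claim that every $t\in[t_0,t_1]$ outside the light blocks belongs to $R$. If $t\le4$, then $t$ lies in a block $[s,2s]$ that is not light, and
$$m\,p(t)\ge ms/5\ge e^{\varepsilon nt/2}/5\ge e^{\gamma nt},$$
because $nt\ge(\log n)/10$ is large. If $4<t\le t_1$, then $t\le4(\log m)/n$, and
$$m\,p(t)\ge e^{nt/4}/2\ge e^{\gamma nt}.$$
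This proves the claim.

Since $\log p(t)$ is concave, $R$ is either empty or a compact interval. It is therefore covered by at most $4n^4$ intervals of length at most $n^{-2}$ with right endpoints in $R$. By Proposition 11, the probability of a failure in $R$ is $O(n^{-4})$. This proves the first assertion.

For (1), apply the first assertion to both classes. Since $x-\log x$ is increasing for $x\ge1$, both $n+\log m$ and $m+\log n$ are at least $\min\{m,n\}+\log\max\{m,n\}$. ∎
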